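# The exact curvature threshold for Hardy, uncertainty and Caffarelli–Kohn–Nirenberg inequalities on Finsler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály–Li–Zhao and Li–Zhao gave lower bounds on the Ricci curvature and the $S$-curvature that force these inequalities to fail. We replace their sufficient conditions by a necessary and sufficient one, valid for general radial lower bounds. When failure is not forced, we identify the supremum of the best constants. In particular, we settle the borderline case left open by Kristály–Li–Zhao. We also prove a curvature-free obstruction with the optimal exponent, and remove the flag curvature hypothesis from their theorem on infinite reversibility.

## 1. Introduction

A *space* is a connected, forward complete Finsler manifold $(M,F)$ of dimension $n\ge2$, with a smooth positive measure $\mathfrak m$ and a base point $o$. Put $r=d_F(o,\cdot)$. The curvatures $\mathbf{Ric}$ and $\mathbf S$ are evaluated on unit vectors. Conditions involving $\nabla r$ are imposed away from $o$ and its cut locus.

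Fix $1<p\le q$ and $a,b\in\mathbb R$, and set
$$p'=\frac p{p-1},\qquad s=a+b,\qquad \kappa=1-a+\frac b{p-1},\qquad \beta=\frac{q-p}{p-1}.$$
Throughout we assume that $pa>-n$, that $s>1-n$, and that either $\kappa>0$ or $\kappa=\beta=0$. Put $d_*=\kappa q/\beta$ if $\beta>0$, and $d_*=\infty$ if $\beta=0$. Define
$$A(u)=\int F^*(du)^p r^{pa}\,d\mathfrak m,\quad B(u)=\int |u|^{p'(q-1)}r^{p'b}\,d\mathfrak m,\quad D(u)=\int |u|^q r^{s-1}\,d\mathfrak m .$$
Let $C(M)$ be the largest constant such that
$$A(u)^{1/p}B(u)^{1/p'}\ge C(M)\,D(u)\qquad\text{for all }u\in C_0^\infty(M). \tag{1}$$
We say that (1) *fails* if $C(M)=0$, and *holds* otherwise. For $a=0$ the family contains:

- the $L^p$-Hardy inequality ($q=p<n$, $s=1-p$);
- the $L^p$ uncertainty principles ($q=p$, $s>1-p$), including Heisenberg–Pauli–Weyl (HPW: $p=2$, $s=1$);
- the Caffarelli–Kohn–Nirenberg (CKN) interpolation inequalities ($q>p$).

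### Previous results

Kristály, Li and Zhao [KLZ, Theorem 1.1] assume
$$\mathbf{Ric}\ge-(n-1)k^2,\qquad \mathbf S\ge(n-1)h\qquad\text{in all directions}. \tag{2}$$
For $h>k\ge0$ they prove that the first eigenvalue of the $p$-Laplacian vanishes, and that the Hardy, HPW and CKN inequalities fail. Their CKN range is $p=2$, $a=0$, $|s|<1$, $n>2$, $n+s-1<d_*$. For $h=k>0$ they obtain the eigenvalue and Hardy statements, and failure of CKN for $s<0$. They leave the range $0<s<1$ open; their parameter $q$ is our $1-s$.

The strongest general failure theorem I know is that of Li and Zhao [LZ, Theorem 1.4]. They assume $\mathbf{Ric}\ge-(n-1)k^2$ and, outside a ball,
$$\mathbf S(\nabla r)\ge(n-1)k+\frac c{1+r}.$$
Their conditions on $c$ are listed in the table below.

Li and Xu [LXu] found the threshold $s=2$ for forward complete, non-Minkowskian, projectively flat metrics of zero flag curvature. Under further hypotheses they obtained the sharp constant $(s-2)/q$ for these metrics. Rigidity theorems for the Euclidean constant are in [HKZ] and, for inequalities with curvature correction terms, in [LXia].

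### New results

Let $f$ be a smooth odd function with $f'(0)=1$ and $f>0$ on $(0,\infty)$. Let $\sigma$ be any continuous function on $[0,\infty)$. Denote by $\mathcal K(f,\sigma)$ the class of $n$-dimensional spaces with
$$\mathbf{Ric}(\nabla r)\ge-(n-1)\frac{f''(r)}{f(r)},\qquad \mathbf S(\nabla r)\ge\sigma(r).$$
Put
$$w(t)=f(t)^{n-1}\exp\Big(-\int_0^t\sigma\Big),\qquad W(R)=\int_0^R t^{s-1}w\,dt .$$

For a weight $v$ on $(0,\infty)$, define $A_v,B_v,D_v$ by replacing $u,\ F^*(du),\ r,\ d\mathfrak m$ with $\varphi,\ |\varphi'|,\ t,\ v\,dt$. Let $C_v$ be the best constant in the resulting inequality, over compactly supported Lipschitz functions $\varphi$ on $[0,\infty)$. No condition is imposed at $0$.

**Theorem 1.**

(a) $\displaystyle\sup_{M\in\mathcal K(f,\sigma)}C(M)=C_w$.

(b) *Inequality (1) fails on every member of $\mathcal K(f,\sigma)$ if and only if*
$$\mathcal B:=\sup_{R>0}\;W(R)\Big(\int_R^\infty\big(t^{p+s-1}w\big)^{-\frac1{p-1}}dt\Big)^{p-1}=\infty .$$

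Write $f_k(t)=\sinh(kt)/k$ for $k>0$, and $f_0(t)=t$.

**Corollary 2.** *Suppose that $t\,(\sigma(t)-(n-1)k)\to c\in[-\infty,\infty]$ as $t\to\infty$. Put $d=s-c$ if $k>0$, and $d=n+s-1-c$ if $k=0$.*

(a) *Inequality (1) fails on every member of $\mathcal K(f_k,\sigma)$ if and only if $d\le0$.*

(b) *If $\sigma=(n-1)k+c/(1+t)$ with $c\ge0$, and $0<d<d_*$, then $\sup C(M)=d/q$ over this class.*

For $a=0$, the comparison with [LZ] in their parameter ranges is as follows.

| Inequality | [LZ], $k>0$ | Exact, $k>0$ | [LZ], $k=0$ | Exact, $k=0$ |
|---|---|---|---|---|
| Hardy | $c>1$ | $c\ge1-p$ | $c\ge n$ | $c\ge n-p$ |
| Uncertainty, $s\le1$ | $c>1$ | $c\ge s$ | $c\ge n$ | $c\ge n+s-1$ |
| CKN | $c>\max(1,s)$ | $c\ge s$ | $c\ge n$, $c>n+s-1$ | $c\ge n+s-1$ |

In the ranges of [KLZ] and [LZ] one has $n+s-1<d_*$, so the condition $d<d_*$ in (b) is automatic.

The next theorem resolves the problem under the original hypotheses (2). Here the examples must satisfy the curvature bounds in every direction.

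**Theorem 3.** *Let $h,k\ge0$.*

(a) *Inequality (1) fails on every space satisfying (2) if and only if either $h>k$, or $h=k>0$ and $s\le0$.*

(b) *If $h\le k$, the supremum of $C(M)$ over these spaces is $C_w$, where $w=(e^{-ht}f_k)^{n-1}$.*

(c) *If $h=k>0$ and $0<s<d_*$, this supremum equals $s/q$. It is attained by the rescaled Funk metric on the unit ball with the measure $dx/(1-|x|^2)$.*

This answers the question in [KLZ]. At $h=k>0$, CKN always fails for $s=0$, but it can hold for $0<s<1$, and its largest possible constant is then $s/q$.

**Theorem 4** (no curvature assumption). *Let $V(R)=\int_{\{r<R\}}r^{s-1}d\mathfrak m$. If $0<d\le qC(M)$ and $d<d_*$, then*
$$V(R)\ge c_0\,(R/\rho)^d\,V(\rho)\qquad(0<\rho\le R),$$
*where $c_0=c_0(p,q,\kappa,d)>0$.*

The example in Theorem 3(c) has $qC(M)=s$ and $V(R)\asymp R^s$ at infinity, so the exponent cannot be improved.

Finally, let $\lambda_F=\sup_{y\ne0} F(-y)/F(y)$ be the reversibility.

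**Theorem 5.** *Suppose that $\mathbf S\ge(n-1)h>0$ in all directions and that $\lambda_F<\infty$. Then*
$$\liminf_{R\to\infty}\frac{\log\mathfrak m\{r<R\}}R\ge\frac{(n-1)h}{\lambda_F}.$$
*If also $\mathbf{Ric}(\nabla r)\ge-(n-1)k^2$ with $k\ge0$, then $h<k$ and $\lambda_F\ge h/(k-h)$.*

Thus (2) with $h\ge k$ and $h>0$ forces $\lambda_F=\infty$. In [KLZ, Theorem 1.2] this was proved under the additional hypothesis of nonpositive flag curvature.

**Methods.** Transplanting a model function goes back to Cheng [Ch]. Since (1) is not an eigenvalue problem when $q>p$, we construct the function by a separate variational argument (Lemma 7). Theorem 1(b) uses Muckenhoupt's weighted Hardy inequality [Mu]. The differential inequality in Theorem 4 is a truncated form of Ledoux's method [Le]; see [KO, XZ] for related volume estimates.

## 2. Preliminaries

We use the following standard facts [Sh, ZS].

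- Closed forward balls are compact, and $F^*(dr)=1$ almost everywhere.
- $\mathbf{Ric}(\nabla r)$ is the Ricci curvature of the Riemannian metric $g_{\nabla r}$ in the direction $\nabla r$.
- If $\tau$ is the distortion, then $d\mathfrak m=e^{-\tau(\nabla r)}d\mathrm{vol}_{g_{\nabla r}}$. The derivative of $\tau$ along geodesics is $\mathbf S$.
- Let $\nu_x$ be the Riemannian measure of the indicatrix $S_xM$, and let $i_y$ be the cut value of $y\in S_oM$. In polar coordinates,
$$d\mathfrak m=e^{-\tau(\gamma_y'(t))}j_y(t)^{n-1}\,dt\,d\nu_o(y),\qquad 0<t<i_y,$$
where $j_y>0$ on $(0,i_y)$, $j_y(0)=0$, $j_y'(0)=1$, and $(n-1)j_y''+\mathbf{Ric}(\gamma_y')j_y\le0$.

If $M\in\mathcal K(f,\sigma)$, then $(j_y'f-j_yf')'\le0$, so $j_y/f$ is nonincreasing. Together with $\mathbf S(\nabla r)\ge\sigma(r)$, this gives
$$d\mathfrak m=\Theta_y(t)\,w(t)\,dt\,d\nu_o(y),\qquad \Theta_y\text{ nonincreasing},\quad 0\le\Theta_y\le e^{-\tau(y)}, \tag{3}$$
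where $\Theta_y=0$ on $[i_y,\infty)$.

The parameters satisfy
$$p'b=s-1+\kappa,\qquad pa+\kappa(p-1)=p+s-1,\qquad p'(q-1)=q+\beta=p(1+\beta).$$
In particular, the three weights in (1) are locally integrable. By mollification in charts and dominated convergence, (1) extends to compactly supported, locally Lipschitz functions. We shall also use
$$A^{1/p}B^{1/p'}=\inf_{\varepsilon>0}\Big(\frac{\varepsilon^{1-p}}pA+\frac\varepsilon{p'}B\Big). \tag{4}$$

**Lemma 6.** *Let $v$ be positive and continuous on $(0,\infty)$, with $v\asymp t^{n-1}$ near $0$.*

(i) *Suppose that $M\setminus\{o\}=(0,\infty)\times\mathbb S^{n-1}$ with first coordinate $r$, that $d\mathfrak m=v(r)\,dr\,d\theta$, and that $F(\pm\partial_r)\le1$. Then $C(M)\ge C_v$.*

(ii) *If $e^{-\delta}\le v/w\le e^\delta$, then $C_v\ge e^{-2\delta}C_w$.*

(iii) *If $d>0$ and $\int_0^t x^{s-1}v(x)\,dx\le t^sv(t)/d$ for all $t>0$, then $C_v\ge d/q$. This applies when $t^{s-d}v$ is nondecreasing.*

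*Proof.* In (i), $F^*(du)\ge|\partial_ru|$. Apply the one-dimensional inequality on each ray, then Hölder's inequality in $\theta$. Part (ii) is immediate. For (iii), integration by parts and Hölder's inequality give
$$D_v(\varphi)\le\frac qd\int_0^\infty|\varphi|^{q-1}|\varphi'|\,t^{a+b}v\,dt\le\frac qd\,A_v(\varphi)^{1/p}B_v(\varphi)^{1/p'}.\qquad\square$$

## 3. Proof of Theorem 1(a)

### The upper bound

Fix $\Lambda>C_w$. For $\varepsilon,t>0$ and $x\ge0$, put
$$z(t,x)=\varepsilon t^\kappa x^\beta,\qquad U(t,x)=t^{s-1}x^q\Big(\frac{z(t,x)}{p'}-\Lambda\Big),$$
with the convention $x^0=1$. For $\varphi\ge0$ and $R\in[0,\infty]$, put
$$E_R(\varphi)=\int_0^R\Big(\frac{\varepsilon^{1-p}}p\,t^{pa}|\varphi'|^p+U(t,\varphi)\Big)w\,dt .$$

**Lemma 7.** *There are $\varepsilon>0$ and a nonincreasing, compactly supported Lipschitz function $\varphi$ with $\varphi(0)>0$, such that $E_R(\varphi)\le0$ for every $R\in[0,\infty]$.*

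*Proof.* By (4) there are $\varepsilon,T>0$ and a Lipschitz function $\varphi_0\ge0$, vanishing on $[T,\infty)$, with $E_\infty(\varphi_0)<0$.

Minimize $E_\infty$ among nonnegative functions that vanish on $[T,\infty)$ and have Lipschitz constant at most that of $\varphi_0$. A minimizer $\varphi$ exists, by the Arzelà–Ascoli theorem and weak lower semicontinuity of the gradient term. It satisfies $E_\infty(\varphi)<0$.

Note that $z$ is nondecreasing in both variables, and that
$$\partial_xU=t^{s-1}x^{q-1}\big((q-1)z-q\Lambda\big).$$

*Monotonicity.* Suppose that $t_1<t_2$ and $\varphi(t_1)<\varphi(t_2)$. Choose $t_0\in(t_1,t_2)$ such that $x_0=\varphi(t_0)$ lies strictly between these two values.

- If $(q-1)z(t_0,x_0)\ge q\Lambda$, then $\partial_xU\ge0$ for $t\ge t_0$, $x\ge x_0$. Replace $\varphi$ by $\min(\varphi,x_0)$ on $[t_0,\infty)$.
- Otherwise $\partial_xU\le0$ for $t\le t_0$, $x\le x_0$. Replace $\varphi$ by $\max(\varphi,x_0)$ on $[0,t_0]$.

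In both cases the new function is a competitor, the $U$-term does not increase, and the gradient term strictly decreases. This contradicts minimality. Hence $\varphi$ is nonincreasing, and $\varphi(0)>0$ because $\varphi\not\equiv0$.

*Partial integrals.* The function $R\mapsto E_R(\varphi)$ is continuous, vanishes at $0$, and is a negative constant on $[T,\infty)$. Suppose it has a positive maximum at some $R\in(0,T)$.

Then $U(R,\varphi(R))\le0$, since otherwise the integrand would be positive just to the right of $R$. As $z$ is nondecreasing in $t$, we get $U(t,\varphi(R))\le0$ for all $t\le R$. Replacing $\varphi$ on $[0,R]$ by the constant $\varphi(R)$ therefore turns a positive contribution into a nonpositive one. This again contradicts minimality. $\square$

Let $M\in\mathcal K(f,\sigma)$ and put $u=-\varphi(r)$. This function is nonzero, locally Lipschitz and compactly supported. Since $\varphi'\le0$, we have $F^*(du)=|\varphi'(r)|$ almost everywhere.

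By (3), each set $\{\Theta_y>\lambda\}$ is an interval with endpoints $0$ and some $R_y(\lambda)\in[0,\infty]$. Fubini's theorem gives
$$\frac{\varepsilon^{1-p}}pA(u)+\frac\varepsilon{p'}B(u)-\Lambda D(u)=\int_{S_oM}\int_0^\infty E_{R_y(\lambda)}(\varphi)\,d\lambda\,d\nu_o(y)\le0 .$$
By (4), $C(M)\le\Lambda$. Letting $\Lambda\downarrow C_w$ gives $C(M)\le C_w$.

### Sharpness

A smooth weighted Riemannian manifold cannot belong to $\mathcal K(f,\sigma)$ when $\sigma(0)>0$. We use Randers metrics instead.

*The metric.* Since $f$ is odd and $f'(0)=1$, the function $f^{-2}-t^{-2}$ extends to a smooth even function. Near $0$, define
$$\chi(t)=\frac{t}{1-t\int_0^t\big(f(x)^{-2}-x^{-2}\big)dx}.$$
Then $\chi$ is smooth and odd, $\chi'(0)=1$, and $(1/\chi)'=-f^{-2}$.

Choose $\ell>0$ with $(n+1)\ell>\sigma(0)$. Define $P$ near $0$ by $\chi(P(\rho))=\rho/(1-\ell\rho)$. Then
$$P(\rho)=\rho+\ell\rho^2+O(\rho^3),\qquad f(P)^2=\rho^2P'. \tag{5}$$
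Let $Q(\rho)=\frac12\big(P'(\rho)+P'(-\rho)\big)$. For small $\rho\ge0$,
$$0<P'/2<Q\le P'.$$
Extend $P$ and $Q$ from a small interval $[0,\rho_0]$ to smooth functions on $[0,\infty)$, keeping these inequalities and arranging $P\to\infty$. On $\mathbb R^n$, with $\rho=|x|$ and $o=0$, set
$$F=\sqrt{Q^2\,d\rho^2+\frac{Q\,f(P)^2}{P'}\,d\theta^2}\;+\;(P'-Q)\,d\rho .$$

By (5), near the origin the quadratic form is $Q|dx|^2+(Q^2-Q)\rho^{-2}\langle x,dx\rangle^2$. It is smooth because $Q$ is even and $Q(0)=1$. The one-form is smooth because $P'-Q$ is odd, and its norm is $(P'-Q)/Q<1$. So $F$ is a smooth Randers metric.

We have $F\ge P'\,d\rho$, with equality on outward radial vectors. Hence $r=P(\rho)$, closed forward balls are compact, and $F$ is forward complete. Moreover,
$$\nabla r=\partial_r,\qquad F(\partial_r)=1,\qquad F(-\partial_r)=\frac{2Q-P'}{P'}\le1 .$$

A Randers metric with Riemannian part $\alpha=\sqrt{\alpha_{ij}y^iy^j}$ has fundamental tensor
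$$g_{ij}=\frac F\alpha\big(\alpha_{ij}-\alpha_{y^i}\alpha_{y^j}\big)+F_{y^i}F_{y^j}.$$
At $y=\partial_r$ we have $F/\alpha=P'/Q$, so $g_{\nabla r}=dr^2+f(r)^2d\theta^2$. Therefore $\mathbf{Ric}(\nabla r)=-(n-1)f''/f$.

*The measure.* Let $d\mathfrak m=e^{-\psi(r)}f(r)^{n-1}dr\,d\theta$. Then $\tau(\nabla r)=\psi(r)$ and $\mathbf S(\nabla r)=\psi'(r)$.

By (5), the function $\psi_0$ defined by $\psi_0(P(\rho))=\frac{n+1}2\log P'(\rho)$ yields Lebesgue measure near the origin. It satisfies $\psi_0(0)=0$ and $\psi_0'(0)=(n+1)\ell>\sigma(0)$. Given $\delta>0$, we may thus choose a smooth $\psi$ with
$$\psi=\psi_0\text{ near }0,\qquad \psi'\ge\sigma,\qquad \int_0^\infty(\psi'-\sigma)\le\delta .$$
The resulting space belongs to $\mathcal K(f,\sigma)$. By Lemma 6(i) and (ii), $C(M)\ge e^{-2\delta}C_w$. Let $\delta\to0$. $\square$

## 4. Proof of Theorem 1(b)

By part (a), we must show that $C_w>0$ if and only if $\mathcal B<\infty$. The constants $c_i$ below are positive and independent of $R$, $\varphi$ and $\varepsilon$.

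**Suppose $C_w>0$.** Let $0\le\varphi\le1$ be Lipschitz, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Then $B_w\le(2R)^\kappa D_w$ and $D_w\ge W(R)$. The inequality $C_w^pD_w^p\le A_wB_w^{p-1}$ therefore gives
$$C_w^p\,W(R)\le2^{\kappa(p-1)}\int_R^{2R}|\varphi'|^p\,t^{p+s-1}w\,dt .$$
Taking $\varphi$ affine on $[R,2R]$, we get
$$W(2R)\ge(1+c_1)W(R). \tag{6}$$

Next let $I(R)=\int_R^{2R}(t^{p+s-1}w)^{-1/(p-1)}dt$, and take $-\varphi'=(t^{p+s-1}w)^{-1/(p-1)}/I(R)$ on $[R,2R]$. This gives $I(R)\le c_2W(R)^{-1/(p-1)}$. By (6),
$$\sum_{j\ge0}I(2^jR)\le c_2\,W(R)^{-\frac1{p-1}}\sum_{j\ge0}(1+c_1)^{-\frac j{p-1}} .$$
Hence $\mathcal B<\infty$.

**Suppose $\mathcal B<\infty$.** Muckenhoupt's theorem [Mu] states that then
$$\int_0^\infty|g|^p\,t^{s-1}w\,dt\le c_3\int_0^\infty|tg'|^p\,t^{s-1}w\,dt \tag{7}$$
for every locally absolutely continuous $g$ on $(0,\infty)$ that vanishes for large $t$.

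Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. It suffices to consider test functions $\varphi\ge0$. Given $\varepsilon>0$, put
$$z=\varepsilon t^\kappa\varphi^\beta,\qquad g=\varphi^{q/p}\eta(z).$$
Then $g$ is locally Lipschitz on $(0,\infty)$, and almost everywhere
$$tg'=\Big(\frac qp\eta(z)+\beta z\eta'(z)\Big)\varphi^{q/p-1}\,t\varphi'+\kappa z\eta'(z)\,\varphi^{q/p}.$$
The first term vanishes unless $z\le2$, in which case $\varphi^{q-p}\le\big(2/(\varepsilon t^\kappa)\big)^{p-1}$. The second vanishes unless $1\le z\le2$. Thus
$$t^{s-1}|tg'|^p\le c_4\big(\varepsilon^{1-p}t^{pa}|\varphi'|^p+t^{s-1}z\varphi^q\big).$$
Also $\varphi^q\le g^p+z\varphi^q$, and $\int t^{s-1}z\varphi^qw\,dt=\varepsilon B_w(\varphi)$. So (7) gives
$$D_w(\varphi)\le c_5\big(\varepsilon^{1-p}A_w(\varphi)+\varepsilon B_w(\varphi)\big)\qquad\text{for all }\varepsilon>0 .$$
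By (4), $C_w>0$. $\square$

## 5. Proof of Theorem 4

Put $\mu=r^{s-1}\mathfrak m$. Then
$$A(u)=\int\big(rF^*(du)\big)^p r^{-\kappa(p-1)}d\mu,\qquad B(u)=\int|u|^{q+\beta}r^\kappa d\mu,\qquad D(u)=\int|u|^qd\mu .$$
Since $V$ is nondecreasing, it suffices to bound $V(2R)$ below by a constant multiple of $(R/\rho)^dV(\rho)$ for $\rho\le R$.

**Case $\kappa=\beta=0$.** Here $B=D$, so $(d/p)^pD\le A$. Take
$$u=\begin{cases}-\min\{1,(r/\rho)^{-d/p}\},& r<R,\\ -(R/\rho)^{-d/p}(2-r/R)_+,& r\ge R.\end{cases}$$
The contributions of $\{\rho<r<R\}$ to the two sides cancel. What remains gives
$$(d/p)^pV(\rho)\le2^p(R/\rho)^{-d}V(2R).$$

**Case $\kappa>0$.** Let $\varphi(t)=(1+\beta t^\kappa/\kappa)^{-1/\beta}$ if $\beta>0$, and $\varphi(t)=e^{-t^\kappa/\kappa}$ if $\beta=0$. In both cases $-\varphi'=t^{\kappa-1}\varphi^{1+\beta}$. Fix $R$. For $0<\lambda\le R$, put
$$G(\lambda)=\int_{\{r<R\}}\varphi(r/\lambda)^q\,d\mu,\qquad u=\begin{cases}-\varphi(r/\lambda),&r<R,\\-\varphi(R/\lambda)(2-r/R)_+,&r\ge R.\end{cases}$$
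We may use $u$ in (1). If $\kappa<1$, this follows by replacing $r$ with $\max(r,\delta)$ in the definition of $u$ and letting $\delta\to0$, since the integrands computed below are bounded.

Apply (4) with $\varepsilon=\lambda^{-\kappa}$. On $\{r<R\}$, the $\mu$-integrands of $\varepsilon^{1-p}A$ and $\varepsilon B$ both equal
$$(r/\lambda)^\kappa\varphi(r/\lambda)^{q+\beta}=\frac\lambda q\,\partial_\lambda\big[\varphi(r/\lambda)^q\big].$$
On $\{R\le r<2R\}$ both are at most $H(R/\lambda)$, where
$$H(T)=2^pT^{-\kappa(p-1)}\varphi(T)^p+2^\kappa T^\kappa\varphi(T)^{q+\beta}.$$
Since $C(M)\ge d/q$, we obtain
$$d\cdot G(\lambda)\le\lambda G'(\lambda)+qH(R/\lambda)V(2R).$$
Multiply by $\lambda^{-d-1}$ and integrate over $[\rho,R]$:
$$\rho^{-d}G(\rho)\le R^{-d}\Big(G(R)+qV(2R)\int_1^\infty T^{d-1}H(T)\,dT\Big).$$
If $\beta>0$, then $H(T)=O(T^{-d_*})$. If $\beta=0$, then $H$ decays faster than any power. So the last integral is finite. The bounds $G(\rho)\ge\varphi(1)^qV(\rho)$ and $G(R)\le V(2R)$ finish the proof. $\square$

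## 6. Proof of Corollary 2

Let $\omega=t^sw$. Then $W(R)=\int_0^R\omega\,dt/t$, and
$$\frac{t\omega'}\omega=s+(n-1)\frac{tf_k'}{f_k}-t\sigma\longrightarrow d\qquad(t\to\infty).$$

(a) If $d\le0$, then $W(R)=O(R^\delta)$ at infinity for every $\delta>0$. This is incompatible with (6), so $C_w=0$.

If $d>0$, there are $d_0,t_0>0$ with $\omega/t\le\omega'/d_0$ on $[t_0,\infty)$. Also $\omega\asymp t^{n+s-1}$ on $(0,t_0]$. Hence $W/\omega$ is bounded, and Lemma 6(iii) gives $C_w>0$. Theorem 1(a) now proves (a).

(b) The function $t^{s-d}w$ equals $(t/(1+t))^c$ if $k=0$. If $k>0$, it is a constant multiple of $(1-e^{-2kt})^{n-1}(t/(1+t))^c$. Both are nondecreasing, so $C_w\ge d/q$ by Lemma 6(iii). By Theorem 1(a), $\sup C(M)\ge d/q$.

Conversely, (3) gives $V(R)=O(R^d)$ at infinity on every member of the class. If $qC(M)>d$, then Theorem 4, applied with an exponent slightly larger than $d$, contradicts this. $\square$

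*Remark.* The thresholds in the table remain exact in the formulation of [LZ], where the Ricci bound holds in all directions and the $\mathbf S$-bound holds outside a ball. Failure follows from (a), because $\mathbf S$ is bounded below over that ball. If $d>0$, take the simply connected space form of curvature $-k^2$ with measure $e^{-\psi(r)}d\mathrm{vol}$, where $\psi=0$ near $0$ and $\psi'=(n-1)k+c/(1+t)$ for large $t$. By Lemma 6(i) and (ii), inequality (1) holds on it.

## 7. Proof of Theorem 3

A space satisfying (2) belongs to $\mathcal K(f_k,(n-1)h)$, so $C(M)\le C_w$. In Corollary 2, $c$ equals $+\infty$, $0$ or $-\infty$ according as $h>k$, $h=k$ or $h<k$. Therefore $C_w=0$ exactly in the cases listed in (a), and $C_w=s/q$ in the situation of (c). It remains to construct the examples for (b) and (c); part (a) then follows.

If $h=k=0$, Euclidean space has $C(M)\ge C_w$ by Lemma 6(i).

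Let $k>0$ and $h\le k$. Multiplying $F$ by a constant changes neither $C(M)$ nor $h/k$, and $C_w$ is invariant under dilation of $t$. So we may assume $k=\frac12$. Consider the Funk metric on the unit ball,
$$F(x,y)=\frac{\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}+\langle x,y\rangle}{1-|x|^2}.$$
It is forward complete, has flag curvature $-\frac14$, and has $\mathbf S=\frac{n+1}2$ for Lebesgue measure ([Sh]; see also [KLZ, Section 6]). With $o=0$,
$$r=-\log(1-|x|),\qquad F(-\partial_r)=\frac{1-|x|}{1+|x|}\le1,\qquad dx=(1-e^{-r})^{n-1}e^{-r}dr\,d\theta .$$
For a measure $e^\Psi dx$, the $S$-curvature at a unit vector $y$ is $\frac{n+1}2-d\Psi(y)$.

(b) Put $\vartheta=\frac{n+1}2-(n-1)h\ge1$, so that $w=(1-e^{-t})^{n-1}e^{(\vartheta-1)t}$. Given $\delta>0$, choose a smooth $\zeta$ vanishing near $0$, with $0\le\zeta'\le1$ and $t-\delta\le\zeta(t)\le t$.

The function $\Psi=\vartheta\zeta(r)$ is smooth. Since $dr(y)\le F(y)$, we have $d\Psi(y)\le\vartheta$ for every unit vector $y$. So (2) holds. The radial density is $v=e^{\vartheta(\zeta-t)}w$, and Lemma 6(i) and (ii) give $C(M)\ge e^{-2\vartheta\delta}C_w$. Let $\delta\to0$.

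(c) Take $\Psi=-\log(1-|x|^2)$. Then
$$d\Psi(y)=\frac{2\langle x,y\rangle}{1-|x|^2}\le F(x,y).$$
Thus $\mathbf S\ge\frac{n-1}2$ in all directions, and (2) holds with $h=k=\frac12$. The radial density is $v=\rho^{n-1}/(1+\rho)$, where $\rho=1-e^{-r}$. It is increasing because $n\ge2$. Lemma 6(i) and (iii), with $d=s$, give $C(M)\ge s/q$. $\square$

## 8. Proof of Theorem 5

Write $\lambda=\lambda_F$. Since $\lambda<\infty$, the space is also backward complete, so the geodesic flow $\Phi_t$ on the unit sphere bundle is defined for all $t\in\mathbb R$. It preserves the Liouville measure $d\mathcal L=e^\tau d\nu_x\,d\mathfrak m$ (see [Sh]). Put
$$d\mathcal N=e^{-\tau}d\mathcal L=d\nu_x\,d\mathfrak m .$$

We first bound the mass of the fibres. In coordinates, let $\Omega\subset T_xM$ be the unit ball and $\Omega^\circ$ its polar. The Legendre transform maps $\Omega$ onto $\Omega^\circ$ with Jacobian $\det g_{ij}$. By Cauchy–Schwarz,
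$$\nu_x(S_xM)^2\le\int e^{-\tau}d\nu_x\int e^{\tau}d\nu_x=n^2\,|\Omega|\,|\Omega^\circ| .$$
The symmetric body $K=\Omega\cap(-\Omega)$ satisfies $K\subset\Omega\subset\lambda K$. The Blaschke–Santaló inequality $|K||K^\circ|\le|\mathbb B^n|^2$ therefore gives
$$\nu_x(S_xM)\le n\lambda^{n/2}|\mathbb B^n|\qquad\text{for every }x .$$

Let $Y$ be the set of unit vectors based in $\{r<1\}$. For $t\ge0$ we have $\tau\circ\Phi_{-t}\le\tau-(n-1)ht$. Hence
$$\mathcal N(\Phi_{-t}Y)=\int_Ye^{-\tau\circ\Phi_{-t}}\,d\mathcal L\ge e^{(n-1)ht}\mathcal N(Y).$$
A curve of length $t$, traversed backwards, has length at most $\lambda t$. So $\Phi_{-t}Y$ lies over $\{r<1+\lambda t\}$, and
$$n\lambda^{n/2}|\mathbb B^n|\;\mathfrak m\{r<1+\lambda t\}\ge e^{(n-1)ht}\mathcal N(Y).$$
This proves the first assertion.

Under the Ricci bound, (3) shows that the exponential growth rate of $\mathfrak m\{r<R\}$ is at most $(n-1)\max(k-h,0)$. Thus $0<h/\lambda\le\max(k-h,0)$, which proves the second assertion. $\square$
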